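# Norm groups, Tate twists and the dimension of fields

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $k$ be a field. By a *class of degree $i$* over $k$ we mean an element of a Galois cohomology group $H^i(k,A)$, with $A$ a discrete torsion module, or of Kato's group $H^i(k)=H^i(k,\mathbb Q/\mathbb Z(i-1))$. In characteristic $p$ the $p$-part of the latter is defined as in [9]. For classes $w_1,\dots,w_g$, the *norm group* $N_q(w_1,\dots,w_g)$ is the subgroup of the Milnor group $K_q(k)$ generated by the norms from the finite extensions which kill all the $w_j$.

Kato's condition $(N_q^r,k)$ asks that $N_q(w_1,\dots,w_g)=K_q(k')$ for all classes of degree $>r$ over every finite extension $k'$ of $k$, and that $[k:k^p]\le p^{q+r}$ if $\operatorname{char}k=p>0$. The least $n$ for which $(N_0^n,k)$ holds is the *dimension* $\dim k$. In characteristic zero it is the cohomological dimension.

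In his paper on the existence theorem [9], Kato showed that an $n$-dimensional local field satisfies $(N^r_q)$ exactly when $q+r\ge n+1$. He conjectured that for every field the condition depends only on $q+r$. His proof descends through the residue fields, which a general field does not have. We go the other way, and embed the field in large fields of small dimension.

**Theorem 1.** *For every field $k$ and all $q,r\ge0$, the condition $(N_q^r,k)$ holds if and only if $\dim k\le q+r$.*

In characteristic zero, the substance of Theorem 1 is the vanishing of one cohomology group of one motive. Our main result is that the same exchange between weight and dimension holds for every effective motive and in every degree. Let $D(k)$ be Voevodsky's category of effective motivic complexes, with no boundedness condition. For $M$ in $D(k)$ and a field extension $E/k$ put $H^i(E,M)=\operatorname{Hom}(\mathbb Z,M_E[i])$.

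**Theorem 2.** *Let $k$ be a field of characteristic zero, let $M\in D(k)$ and let $q,r\ge0$. The following are equivalent.*

1. *$H^*(E,M)=0$ for every extension $E/k$ with $\dim E\le r$.*
2. *$H^*(E,M(q))=0$ for every extension $E/k$ with $\dim E\le q+r$.*
3. *$H^*(E,M_E\otimes N(q))=0$ for every extension $E/k$ with $\dim E\le q+r$ and every $N\in D(E)$.*

In particular the motives which are invisible on fields of dimension $\le r$ form a tensor ideal. For $r=0$ the theorem is a known consequence of Suslin's rigidity theorem and the Beilinson–Lichtenbaum theorem: in weights $\ge\dim k$, motivic cohomology is controlled by algebraically closed fields. Theorem 2 provides the corresponding control in each smaller weight.

Here is a consequence for cycles. For a $k$-scheme $X$ of finite type put
$$A_0(X,K_q)=\operatorname{coker}\Bigl(\bigoplus_{\dim x=1}K_{q+1}(k(x))\to\bigoplus_{\dim x=0}K_q(k(x))\Bigr).$$
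This is $CH_0(X)$ for $q=0$, and the group $SK_1(X)$ of class field theory for $q=1$.

**Theorem 3.** *Let $\operatorname{char}k=0$ and $\dim k\le q+r$. Let $f\colon X\to Y$ be a projective morphism of quasi-projective $k$-schemes. Assume that $\deg\colon CH_0(X_y)\to\mathbb Z$ is surjective (resp. bijective) for every extension $E/k$ of dimension $\le r$ and every $y\in Y(E)$. Then*
$$f_*\colon A_0(X,K_q)\to A_0(Y,K_q)$$
*is surjective (resp. bijective).*

The closest earlier results are the following. The case $r=0$ of Theorem 1 follows from the norm residue theorem, as Kato and Kuzumaki observed [10]. Norm groups of homogeneous spaces, which belong to $r=1$, were treated by Izquierdo and Lucchini Arteche [6]. In characteristic zero the norm group of a symbol was computed by Orlov–Vishik–Voevodsky [13] and Merkurjev–Suslin [12]; see also Weibel–Zakharevich [20] and the work of Yagita cited there. Izquierdo and Lucchini Arteche [7] then proved a transfer principle for norm groups of varieties in all dimensions.

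Theorem 1 can also be assembled from [12] or [7] together with the reductions in [9], although we have not seen it recorded. The transfer principle of [7] concerns generation by norms, and it tests only algebraic extensions. Theorem 2 also governs the relations among norms and all higher syzygies. For these, algebraic extensions are not enough (see 3.3). We prove Theorems 2 and 3 only in characteristic zero.

The sections are arranged as follows.

In section 1 we call a motive *$r$-negligible* if it satisfies condition (2) for all $q$, and we prove the formal properties of this notion.

In section 2 we show that the reduced Čech motive of a norm variety of an $(r+1)$-symbol is $r$-negligible. Its homology is periodic by the theory of the Rost motive, and it splits into $2^{r+1}$ shifted copies of one bigraded group by algebraic cobordism. The two structures together force the vanishing. For the prime $2$, compare Vishik's computation in [16].

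In section 3 we prove Theorem 2. We descend along towers of function fields of norm varieties, of the kind introduced by Merkurjev and Suslin. We then resolve an arbitrary motive satisfying (1) by Čech motives of families.

Section 4 contains the proofs of Theorems 1 and 3.

**Table of contents.**

1. Negligible motives.
2. Norm varieties.
3. Proof of Theorem 2.
4. Norm groups and zero-cycles.

**Notation.** Except at the end of 4.1, all fields have characteristic zero. For a point $x$ of a scheme, $\dim x$ is the dimension of its closure. We often use the inequality $\dim E'\le\dim E+\operatorname{trdeg}(E'/E)$.

For a prime $\ell$, a field is *$\ell$-closed* if its absolute Galois group is a pro-$\ell$-group. An *$\ell$-closure* of $F$ is the fixed field of a Sylow $\ell$-subgroup of $\operatorname{Gal}(\bar F/F)$. Every $\ell$-closed extension of $F$ contains an $\ell$-closure of $F$.

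The word *sheaf* means homotopy invariant Nisnevich sheaf with transfers. The cohomology sheaves of $M$ are denoted by $h^i(M)$, and $D^{\le n}$ consists of the $M$ with $h^i(M)=0$ for $i>n$.

## 1. Negligible motives

### 1.1. Motives over a field

We use the following standard facts ([11], [17], [18], and [4], [19] for (M4)).

**(M1)** One has $H^i(E,M)=h^i(M)(E)$. This group commutes with direct sums in $M$ and with filtered unions in $E$. For a sheaf $\mathcal G$ and a smooth connected $k$-variety $U$, the map $\mathcal G(U)\to\mathcal G(k(U))$ is injective. If $M\in D^{\le n}$ then $M(q)\in D^{\le n+q}$.

**(M2)** As a triangulated category with sums, $D(k)$ is generated by the motives $M(X)$ of smooth projective varieties. It is a full subcategory of the category $DM(k)$ in which $\mathbb Z(1)$ is invertible. There the dual of $M(X)$ is $M(X)(-d)[-2d]$, where $d=\dim X$.

**(M3)** Put $M_{-1}=\underline{\operatorname{Hom}}(\mathbb Z(1)[1],M)$, computed in $D(k)$. Then $h^i(M_{-1})=h^i(M)_{-1}$ and $(M(1)[1])_{-1}=M$. For a sheaf $\mathcal G$, the group $\mathcal G_{-1}(E)$ embeds in $\mathcal G(E(t))$. If $\mathcal G_{-1}=0$, then $\mathcal G(U)=\mathcal G(k(U))$ for every smooth connected $U$.

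**(M4)** One has $K_j(k)/\ell\simeq H^j(k,\mu_\ell^{\otimes j})$ and $\mathbb Z/\ell(j)\simeq\tau_{\le j}R\varepsilon_*\mu_\ell^{\otimes j}$, where $\varepsilon$ is the map from the étale site to the Nisnevich site. So for a smooth simplicial scheme $\mathcal Y$, the map
$$H^i(\mathcal Y,\mathbb Z/\ell(j))\to H^i_{\text{ét}}(\mathcal Y,\mu_\ell^{\otimes j})$$
is bijective for $i\le j$ and injective for $i=j+1$.

**Lemma 1.** *Let $X$ be a smooth connected $F$-variety and let $E/F$ be an extension with $X(E)\ne\emptyset$. There is an extension $E'/E$ with the following properties.*

1. *$F(X)$ embeds in $E'$ over $F$.*
2. *$\operatorname{Gal}(\bar E'/E')\to\operatorname{Gal}(\bar E/E)$ is an isomorphism.*
3. *$H^*(E,M)\to H^*(E',M)$ is injective for every $M\in D(E)$.*

*Proof.* Let $d=\dim X$. Obtain $E'$ from $E$ by applying $d$ times the operation $L\mapsto\bigcup_nL((t^{1/n}))$, which does not change the absolute Galois group. The completed local ring of $X_E$ at a rational point is $E[[t_1,\dots,t_d]]\subset E'$. This gives (1) and (2).

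For (3) it suffices to treat the extension $E((t))/E$. A finitely generated subextension has a smooth projective model $V$, and $V(E)\neq\emptyset$ by the valuative criterion. Hence both maps $\mathcal G(E)\to\mathcal G(V)\to\mathcal G(E(V))$ are injective for every sheaf $\mathcal G$. ∎

### 1.2. Čech motives

Let $Z$ be a quasi-projective $F$-scheme. Let $W_\bullet$ be a simplicial $Z$-scheme whose terms are disjoint unions, possibly infinite, of projective $Z$-schemes. We write $M^c$ for the motive with compact supports, extended to disjoint unions by direct sums.

**Definition 1.** Let $Q(W_\bullet/Z)\in D^{\le0}$ be the cone of $M^c(W_\bullet)\to M^c(Z)$. If $W_\bullet$ is the Čech nerve of a morphism $W\to Z$, we write $Q(W/Z)$. If moreover $Z=\operatorname{Spec}F$, we write $Q(W)$.

A rational point of $W$ contracts the Čech nerve, so that $Q(W)=0$ if $W(F)\ne\emptyset$. In the same way $Q(X)\otimes M(X)=0$ for a smooth projective variety $X$. Consequently $Q(X)$ is killed by the degree of any closed point of $X$.

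**Lemma 2.** *Let $q\ge0$.*

1. *Let $X$ be smooth and projective over $F$ and let $M\in D(F)$. If $H^*(F(x),M(q+\dim x))=0$ for all $x\in X$, then $H^*(F,M(X)\otimes M(q))=0$.*
2. *Let $Q=Q(W_\bullet/Z)$. For $z\in Z$ let $Q_z\in D(F(z))$ be the corresponding object for the fibre of $W_\bullet$ over $z$. Fix $i$. If*
$$H^{i+2\dim z}(F(z),Q_z(q+\dim z))=0$$
*for all $z\in Z$, then $H^i(F,Q(q))=0$.*

*Proof.* (1) We may assume $X$ connected of dimension $d$. By duality the groups in question are $H^*(X,M(q+d))$. By the Gysin isomorphism and cancellation, the $E_1$-terms of their coniveau spectral sequence are sums of groups $H^*(F(x),M(q+\dim x))$.

(2) For a quasi-projective scheme $V$, let $z_m(V,*)$ be Bloch's complex, whose $n$th term consists of cycles of dimension $m+n$ on $V\times\Delta^n$. One has $M^c(V)(q)[2q]\simeq M^c(V\times\mathbb A^q)$, and there are quasi-isomorphisms
$$C_*z_{\rm equi}(V\times\mathbb A^q,0)(F)\longrightarrow z_0(V\times\mathbb A^q,*)\longleftarrow z_{-q}(V,*)$$
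([17, §4], [11, Lectures 18 and 19]). All these maps commute with proper push-forward. Hence $H^i(F,Q(q))$ is the homology in degree $2q-i$ of the cone of
$$\operatorname{Tot}z_{-q}(W_\bullet,*)\to z_{-q}(Z,*).$$

Filter this cone by the dimension of the closure of the image of a cycle in $Z$. By the localization theorem [1], the $j$th graded piece is quasi-isomorphic to the sum, over the points $z$ of dimension $j$, of the analogous cones formed over $F(z)$ with $z_{-q-j}$. The homology of such a cone in degree $2q-i$ is $H^{i+2j}(F(z),Q_z(q+j))$. The filtration is finite, so the assertion follows. ∎

### 1.3. Formal properties

Each condition in Theorem 2 can be checked after tensoring with $\mathbb Z_{(\ell)}$ for every prime $\ell$. So we fix $\ell$. Until the proof of Theorem 2 is complete, all motives have coefficients in $\mathbb Z_{(\ell)}$.

**Definition 2.** An object $M$ of $D(F)$ is *$r$-acyclic* if $H^*(E,M)=0$ for every extension $E/F$ of dimension $\le r$. It is *$r$-negligible* if $H^*(E,M(q))=0$ for every $q\ge0$ and every extension $E/F$ of dimension $\le q+r$.

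Both classes are closed under shifts, cones, direct sums and extension of the base field. An $r$-negligible object is $r$-acyclic, and its first Tate twist is $(r+1)$-negligible.

**Lemma 3.** *Let $M\in D(F)$.*

1. *If $M$ is $r$-negligible, so is $M\otimes N$ for every $N\in D(F)$.*
2. *Let $F'$ be an $\ell$-closure of $F$, or a finite extension of degree prime to $\ell$. If $M_{F'}$ is $r$-negligible, so is $M$.*
3. *Let $X$ be a smooth projective connected $F$-variety. If $Q(X)$ and $M_{F(X)}$ are $r$-negligible, so is $M$.*

*Proof.* (1) By (M2) we may take $N=M(X)$ with $X$ smooth and projective. If $\dim E\le q+r$ and $x\in X_E$, then $\dim E(x)\le(q+\dim x)+r$. Apply Lemma 2 (1).

(2) Let $E/F$ be an extension and let $E'$ be an $\ell$-closure of $E$. Then $F'$ embeds in $E'$ over $F$, and $\dim E'\le\dim E$. The map $H^*(E,M(q))\to H^*(E',M(q))$ is injective by transfer.

(3) By Lemma 1, we have $H^*(E,M(q))=0$ whenever $\dim E\le q+r$ and $X(E)\ne\emptyset$. Lemma 2 (1) now shows that $M(X)\otimes M$ is $r$-negligible. By (1), so is $M(X^n)\otimes M$ for every $n\geq1$. Hence so is $M(\mathcal X)\otimes M$, where $\mathcal X$ is the Čech nerve of $X$. The cone of $M(\mathcal X)\otimes M\to M$ is $Q(X)\otimes M$, which is $r$-negligible by (1). ∎

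**Lemma 4.** *A $0$-acyclic motive $M$ is $0$-negligible.*

*Proof.* By transfer, $M\otimes\mathbb Q=0$. So it suffices to prove that $H^*(E,M/\ell(q))=0$ when $\dim E\le q$.

By the rigidity theorem ([11, Theorem 9.35]; [2] for unbounded complexes), $N\mapsto(N/\ell)(\bar E)$ is a tensor functor from $D(E)$ to the derived category of discrete Galois modules over $\mathbb Z/\ell$. It computes étale motivic cohomology. It kills $M_E$, and hence it kills $M_E(q)$.

It remains to see that
$$H^*(E,N/\ell(q))\to H^*_{\text{ét}}(E,N/\ell(q))$$
is bijective for all $N\in D(E)$. Both sides commute with sums, because $\dim E$ is finite. So let $N=M(X)$, with $X$ smooth, projective and connected of dimension $d$. By duality the map becomes
$$H^*(X,\mathbb Z/\ell(q+d))\to H^*_{\text{ét}}(X,\mu_\ell^{\otimes(q+d)}).$$
Since $\dim E(X)\le q+d$, the sheaves $R^i\varepsilon_*\mu_\ell^{\otimes(q+d)}$ vanish on the small Nisnevich site of $X$ for $i>q+d$, by the injectivity in (M1). The map is therefore bijective by (M4). ∎

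## 2. Norm varieties

In this section we prove the following.

**Proposition 1.** *Let $F$ be $\ell$-closed, let $r\ge1$, and let $a$ be a non-zero symbol in $K_{r+1}(F)/\ell$. There is a smooth projective geometrically connected $F$-variety $X$ such that $a$ vanishes over $F(X)$ and $Q(X)$ is $r$-negligible.*

### 2.1. Results of Rost and Voevodsky

Put
$$d=\ell^r-1,\qquad b=\frac d{\ell-1},\qquad c=b+d=\ell+\ell^2+\dots+\ell^r.$$
We take for $X$ a norm variety of $a$. It is smooth, projective and geometrically connected of dimension $d$, and its function field kills $a$. Let $\mathcal X$ be its Čech nerve. We need two further properties ([15, Theorem 1.21], [19, §§5–6], [4, Chapters 5 and 10]; see also the summary in [20, §2]).

**(R1)** For $0\le s\le r$ there is a smooth projective variety $Y_s$ of dimension $\ell^s-1$, with a morphism $Y_s\to X$, whose additive Chern number is not divisible by $\ell^2$. For $s=0$ this number is the degree.

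**(R2)** There are a direct summand $R$ of $M(X)$, a motive $R'$, and distinguished triangles
$$R'(b)[2b]\to R\to M(\mathcal X)\to R'(b)[2b+1],$$
$$M(\mathcal X)(d)[2d]\to R\to R'\to M(\mathcal X)(d)[2d+1].$$

By Lemma 1 and (M4), the residue field of every closed point of $X$ kills $a$. Its degree is therefore divisible by $\ell$. It follows that all Chern numbers of the $Y_s$ are divisible by $\ell$.

We now fix an extension $E/F$ and extend all these objects to $E$. Write $Q=Q(X)_E$. For $e,j\in\mathbb Z$ put
$$T_e(j)=\operatorname{Hom}_{DM(E)}(\mathbb Z,\,Q/\ell(j)[j-e]).$$
By (M1), $T_e(j)=0$ if $e<0\le j$.

### 2.2. Periodicity

**Lemma 5.** *Let $j\ge0$.*

1. *For $e\ge1$ there is an isomorphism $T_{e+c+1}(j-c)\simeq T_{e-1}(j)$.*
2. *The group $T_{c+1}(j-c)$ embeds in $H^{j+1}(E,\mu_\ell^{\otimes j})$.*

*Proof.* For $N\in DM(E)$ write $N^{i,m}=\operatorname{Hom}(\mathbb Z,N(m)[i])$. In $DM(E)$ put
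$$A=\underline{\operatorname{Hom}}(M(\mathcal X),\mathbb Z/\ell),\qquad B=M(\mathcal X)/\ell,\qquad S=A\otimes Q.$$
Thus $A^{i,m}=H^i(\mathcal X,\mathbb Z/\ell(m))$.

*Step 1.* Composing the boundary maps in (R2) gives a morphism
$$\gamma\colon M(\mathcal X)\to M(\mathcal X)(c)[2c+2].$$
Its cone is an extension of shifts and twists of $R$. By (M2), the dual of this cone is killed by $\otimes\,Q$. So $\gamma$ induces isomorphisms
$$S^{i,m}\simeq S^{i+2c+2,\,m+c}\qquad(i,m\in\mathbb Z).\tag{a}$$

*Step 2.* We have
$$M(X)\otimes\underline{\operatorname{Hom}}(Q,\mathbb Z/\ell)=\underline{\operatorname{Hom}}(Q\otimes M(X)(-d)[-2d],\mathbb Z/\ell)=0.$$
Hence $M(\mathcal X)\otimes\underline{\operatorname{Hom}}(Q,\mathbb Z/\ell)=0$. In other words, the map $\mathbb Z/\ell\to A$ induces an isomorphism $B\simeq M(\mathcal X)\otimes A$. We obtain a morphism of distinguished triangles
$$\begin{array}{ccccc}B&\to&\mathbb Z/\ell&\to&Q/\ell\\ \Vert&&\downarrow&&\downarrow\\ B&\to&A&\to&S.\end{array}$$

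*Step 3.* The étale cohomology of $\mathcal X$ is that of $E$. By (M4), the map $(\mathbb Z/\ell)^{i,m}\to A^{i,m}$ is therefore bijective for $i\le m$ and injective for $i=m+1$. For $m<0$ both groups are zero. The five lemma gives
$$T_e(m)\simeq S^{m-e,\,m}\qquad(e\ge0,\ m\in\mathbb Z).\tag{b}$$
By (M1), $B^{i,j}=0$ for $i>j$. Using (M4) again we get
$$S^{j+1,j}\simeq A^{j+1,j}\subset H^{j+1}(E,\mu_\ell^{\otimes j}).\tag{c}$$

For $e\ge0$, (b) and (a) give $T_{e+c+1}(j-c)\simeq S^{j-e+1,\,j}$. Apply (b) if $e\ge1$, and (c) if $e=0$. ∎

### 2.3. Splitting

For $I\subset\{0,\dots,r\}$ put $\sigma(I)=\sum_{s\in I}\ell^s$.

**Lemma 6.** *There are abelian groups $U_e(j)$, for $e,j\in\mathbb Z$, such that*
$$T_e(j)\simeq\bigoplus_{I\subset\{0,\dots,r\}}U_{e-\sigma(I)}\bigl(j+\sigma(I)-|I|\bigr).$$

*Proof.* We work in the $\ell$-local motivic stable homotopy category of $E$. Let $\tilde{\mathcal X}$ be the cofibre of $\mathcal X_+\to S^0$. By [14],
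$$T_e(j)=[S^0,\ \Sigma^{j-e,j}H\mathbb Z/\ell\wedge\tilde{\mathcal X}].$$

The ring $MGL_{2*,*}(E)$ is the Lazard ring $\mathbb L=\mathbb Z_{(\ell)}[a_1,a_2,\dots]$, with $\deg a_i=i$. We choose the generators as in [5], so that all Chern numbers of $v_s=a_{\ell^s-1}$ are divisible by $\ell$ for $s\geq 1$. Put $v_0=\ell$. The theorem of Hopkins–Morel–Hoyois [5] gives
$$H\mathbb Z/\ell\simeq MGL/(\ell,a_1,a_2,\dots).$$

By (R1), the class $[Y_0]$ is a unit multiple of $\ell$, and for $1\le s\le r$ the class $[Y_s]$ can replace $v_s$ as a polynomial generator. The Chern numbers modulo $\ell$ define a ring homomorphism $\mathbb L\to\mathbb F_\ell[b_1,b_2,\dots]$. It kills the $[Y_s]$ and the $v_s$. It sends the $a_i$ with $i+1$ not a power of $\ell$ to algebraically independent elements. Hence $v_0,\dots,v_r$ lie in the ideal $([Y_0],\dots,[Y_r])$.

Let $P$ be any $MGL$-module. The class $[Y_s]$ is the push-forward of the fundamental class of $Y_s$. So multiplication by $[Y_s]$ on $P\wedge\tilde{\mathcal X}$ factors through $P\wedge Y_{s+}\wedge\tilde{\mathcal X}$. This spectrum is zero, because $Y_s$ maps to $X$. Thus multiplication by $v_s$ on $P\wedge\tilde{\mathcal X}$ is zero for $0\le s\le r$, and
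$$(P/v_s)\wedge\tilde{\mathcal X}\simeq(P\wedge\tilde{\mathcal X})\oplus\Sigma^{2\ell^s-1,\,\ell^s-1}(P\wedge\tilde{\mathcal X}).$$

Let $P_0$ be the quotient of $MGL$ by all the $a_i$ other than $v_1,\dots,v_r$. Then $H\mathbb Z/\ell\simeq P_0/(v_0,\dots,v_r)$. Applying the last formula $r+1$ times gives the lemma, with
$$U_e(j)=[S^0,\ \Sigma^{j-e,j}P_0\wedge\tilde{\mathcal X}].\qquad∎$$

### 2.4. Proof of Proposition 1

Let $\dim E\le q+r$. We show by induction on $e$ that $U_e(j)=0$ for all $j\ge q$.

Taking $I=\emptyset$ in Lemma 6, we see that $U_e(j)$ is a summand of $T_e(j)$. This settles the case $e<0$.

Let $e\ge0$. For $I=\{0,\dots,r\}$ we have $\sigma(I)=c+1$ and $|I|=r+1$. So Lemma 6 also shows that
$$U_e(j)\ \text{ is a summand of }\ T_{e+c+1}(j+r-c).$$
If $e=0$, Lemma 5 (2) embeds the last group in $H^{j+r+1}(E,\mu_\ell^{\otimes(j+r)})$, which is zero. If $e\ge1$, Lemma 5 (1) identifies it with $T_{e-1}(j+r)$. By Lemma 6 this is a sum of groups $U_{e'}(j')$ with $e'<e$ and $j'\ge q$, and these vanish by induction.

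By Lemma 6 we conclude that $T_e(q)=0$ for all $e$. Hence $\ell$ acts bijectively on $H^*(E,Q(q))$. These are torsion $\mathbb Z_{(\ell)}$-modules by 1.2, so they vanish. ∎

## 3. Proof of Theorem 2

### 3.1. Descent from fields of dimension $r$

**Proposition 2.** *Let $r\ge1$ and $M\in D(F)$. Assume that every extension $E/F$ of dimension $\le r$ has a finitely generated subextension $F'$ with $M_{F'}=0$. Then $M$ is $r$-negligible.*

*Proof.* Call an extension $E/F$ *bad* if it has no finitely generated subextension $F'$ for which $M_{F'}$ is $r$-negligible. Suppose that $M$ is not $r$-negligible, so that $F$ itself is bad. We construct a bad extension of dimension $\le r$, which contradicts the hypothesis.

*Step 1.* The union of a chain of bad extensions is bad.

*Step 2.* An $\ell$-closure $E'$ of a bad extension $E$ is bad. Indeed, each finitely generated subextension of $E'/F$ lies in a finite extension, of degree prime to $\ell$, of a finitely generated subextension of $E/F$. Apply Lemma 3 (2).

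*Step 3.* Let $E$ be bad and $\ell$-closed, and let $a=\{a_0,\dots,a_r\}$ be non-zero in $K_{r+1}(E)/\ell$. We find a bad extension of $E$ which kills $a$.

The field $E$ contains an $\ell$-closure $L$ of $F_0=F(a_0,\dots,a_r)$. Proposition 1 gives a variety over $L$. It descends to a smooth projective geometrically connected variety $X$ over a finite subextension $F_1$ of $L/F_0$. By Lemma 3 (2), $Q(X)$ is $r$-negligible.

The field $E(X)$ kills $a$. Each of its finitely generated subextensions lies in a field $F'(X)$, where $F_1\subset F'\subset E$ and $F'/F$ is finitely generated. If $M_{F'(X)}$ were $r$-negligible, then $M_{F'}$ would be so by Lemma 3 (3). Hence $E(X)$ is bad.

*Step 4.* Start with a bad $\ell$-closed field. By Steps 1–3 and transfinite induction, it has a bad $\ell$-closed extension which kills all its symbols of degree $r+1$ modulo $\ell$. Repeat this countably many times and take the union $E$. Then $E$ is bad and $\ell$-closed, and $K_{r+1}(E)/\ell=0$. By (M4), $H^{r+1}(E,\mathbb Z/\ell)=0$. Since the absolute Galois group of $E$ is a pro-$\ell$-group, $\dim E\le r$. ∎

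### 3.2. Birational sheaves

An $r$-acyclic motive need not satisfy the hypothesis of Proposition 2. We therefore apply that proposition to the fibres of a family attached to one section at a time.

**Proposition 3.** *Let $r\ge1$. Let $\mathcal G$ be an $r$-acyclic sheaf over $k$ with $\mathcal G_{-1}=0$. There are an $r$-negligible object $P\in D^{\le0}$ and a morphism $P\to\mathcal G$ which is surjective on $h^0$.*

*Proof.* Let $Z$ be a smooth projective connected $k$-variety and let $s\in\mathcal G(Z)$. Consider the morphisms $V\to Z$, with $V$ smooth, projective and connected, along which $s$ pulls back to zero. Let $W\to Z$ be the disjoint union of a set of representatives, and put $P_s=Q(W/Z)$. Then
$$h^0(P_s)=\operatorname{coker}\bigl(h^0M(W)\to h^0M(Z)\bigr).$$
So $s\colon M(Z)\to\mathcal G$ factors through $P_s\to h^0(P_s)$.

We claim that $P_s$ is $r$-negligible. Let $z\in Z$, and let $E/k(z)$ be an extension of dimension $\le r$. The image of $s$ in $\mathcal G(E)$ is zero. It is therefore zero in $\mathcal G(F')$ for some finitely generated subextension $F'$ of $E/k(z)$. By resolution of singularities, $F'$ has a smooth projective model $V$ over $k$ such that $\operatorname{Spec}F'\to Z$ extends to $V$. By (M1), $s$ pulls back to zero on $V$. Hence the fibre $W_z$ has an $F'$-point, and $Q(W_z)_{F'}=0$.

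By Proposition 2, $Q(W_z)$ is $r$-negligible for every $z\in Z$. Now let $E/k$ have dimension $\le q+r$. The residue field of a point $z'$ of $Z_E$ contains some $k(z)$, and it has dimension $\le(q+\dim z')+r$. Lemma 2 (2) gives $H^*(E,P_s(q))=0$. This proves the claim.

Let $P$ be the sum of the $P_s$ over all pairs $(Z,s)$. Every finitely generated extension of $k$ is of the form $k(Z)$, and $\mathcal G(Z)=\mathcal G(k(Z))$ by (M3). So the cokernel of $h^0(P)\to\mathcal G$ vanishes on all function fields. It is zero by (M1). ∎

### 3.3. Completion of the proof

Condition (3) clearly implies (2). By (M3), $H^i(E,M)$ embeds in $H^{i+q}(E(t_1,\dots,t_q),M(q))$. Hence (2) implies (1).

In view of Lemma 3 (1), it remains to prove that *every $r$-acyclic motive over $k$ is $r$-negligible*. We use induction on $r$. The case $r=0$ is Lemma 4, so let $r\ge1$.

By (M1), the truncations and the cohomology sheaves of an $r$-acyclic motive are $r$-acyclic. Every $M$ is the homotopy colimit of the $\tau_{\le n}M$. So it suffices to prove the following assertion for all $e\ge0$.

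$(A_e)$ *If $M\in D^{\le0}$ is $r$-acyclic and $\dim E\le q+r$, then $H^i(E,M(q))=0$ for $i>q-e$.*

The assertion $(A_0)$ is contained in (M1). Assume $(A_e)$, and let $M$, $E$, $q$ be as above.

*Step 1.* Form the distinguished triangle
$$M_{-1}(1)[1]\to M\to M'.$$
By (M3), $M_{-1}$ lies in $D^{\le0}$ and is $(r-1)$-acyclic. By induction on $r$ it is $(r-1)$-negligible. So $M_{-1}(1)[1]$ is an $r$-negligible object of $D^{\le0}$.

It follows that $M'$ is an $r$-acyclic object of $D^{\le0}$ and that $H^*(E,M(q))=H^*(E,M'(q))$. Moreover $M'_{-1}=0$ by (M3). We may therefore assume that $M_{-1}=0$.

*Step 2.* The sheaf $\mathcal G=h^0(M)$ now satisfies the hypotheses of Proposition 3. Let $P\to\mathcal G$ be as in that proposition, and let $C$ be its cone. Then $C$ is $r$-acyclic and lies in $D^{\le-1}$. Since $P$ is $r$-negligible, the assertion $(A_e)$ for $C[-1]$ gives
$$H^i(E,\mathcal G(q))\simeq H^i(E,C(q))=0\qquad(i>q-e-1).$$

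*Step 3.* By $(A_e)$, the groups $H^i(E,(\tau_{\le-1}M)(q))$ also vanish for $i>q-e-1$. The triangle $\tau_{\le-1}M\to M\to\mathcal G$ now gives $(A_{e+1})$. ∎

**Remark.** Even for the conclusion $H^*(k,M(q))=0$, it is not enough to test condition (1) on algebraic extensions.

Let $k=\mathbb C((x))((y))$, which has dimension $2$. Let $L_1,L_2,L_3$ be its quadratic extensions, generated by $\sqrt x,\sqrt y,\sqrt{xy}$, and put $X=\coprod\operatorname{Spec}L_i$. Every algebraic extension of $k$ of dimension $\le1$ contains some $L_i$, and so kills $Q(X)$.

On the other hand, $H^0(k,Q(X)(1))$ is the kernel of the norm map to $k^*$ from the coequalizer of the two norm maps
$$\bigoplus_{i,j}(L_i\otimes_kL_j)^*\rightrightarrows\bigoplus_iL_i^*.$$
Let $\Gamma_i\supset\mathbb Z^2$ be the value group of the rank two valuation on $L_i$. The valuation map from $\bigoplus L_i^*$ to $\bigoplus\Gamma_i/\mathbb Z^2=(\mathbb Z/2)^3$ factors through the coequalizer. The element $(\sqrt x,\ \sqrt y,\ \sqrt{-1}/\sqrt{xy})$ has norm $1$ and non-zero image in $(\mathbb Z/2)^3$. Thus $H^0(k,Q(X)(1))\ne0$.

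## 4. Norm groups and zero-cycles

In this section the coefficients are again integral. For a quasi-projective $k$-scheme $V$ one has
$$H^q(k,M^c(V)(q))=CH_{-q}(V,q)=A_0(V,K_q).$$
If $V$ is projective, the push-forward to $K_q(k)$ is the sum of the norm maps of the closed points.

### 4.1. Proof of Theorem 1

First let $\operatorname{char}k=0$.

Assume that $\dim k\le q+r$. Finite extensions of $k$ satisfy the same bound, so it suffices to treat classes $w_1,\dots,w_g$ of degree $>r$ over $k$ itself. Let $W$ be the disjoint union of a set of representatives of the smooth projective connected $k$-varieties whose function fields kill all the $w_j$.

An extension $E/k$ of dimension $\le r$ kills the $w_j$, and so does one of its finitely generated subextensions. Hence $W(E)\ne\emptyset$ and $Q(W)_E=0$. Theorem 2 gives
$$H^*(k,Q(W)(q))=0.$$
In degree $q$ this says that $K_q(k)$ is generated by norms from the residue fields of the closed points of $W$. By Lemma 1 (1) and (2), these fields kill the $w_j$. So $(N_q^r,k)$ holds.

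Conversely, assume $(N_q^r,k)$. Let $\ell$ be a prime, and let $k'$ be a finite extension of $k$ containing $\mu_\ell$. By (M4), the group $H^{q+r+1}(k',\mathbb Z/\ell)$ is generated by the products $w\cup x$ with $w\in H^{r+1}(k',\mathbb Z/\ell)$ and $x\in K_q(k')$. Since $x\in N_q(w)$, these products vanish by the projection formula. Passing to the limit, we find that $H^{q+r+1}(L,\mathbb Z/\ell)=0$ for an $\ell$-closure $L$ of $k$. Thus $\operatorname{cd}_\ell k\le q+r$ for every $\ell$.

Now let $\operatorname{char}k=p>0$. Let $K$ be the fraction field of a Cohen ring of $k$. It is a complete discrete valuation field of characteristic zero with residue field $k$. For any complete discrete valuation field $K$ with residue field $k$, and all $q,r,n\ge0$, Kato proved
$$(N^r_{q+1},K)\iff(N^r_q,k),\qquad(N_0^{n+1},K)\iff(N_0^n,k)$$
([9, Proposition 1] and [8]). By the case of characteristic zero,
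$$(N^r_q,k)\iff(N^r_{q+1},K)\iff(N_0^{q+r+1},K)\iff(N_0^{q+r},k).\qquad∎$$

**Remark.** Let $\operatorname{char}k=0$ and $\dim k\le q+r$, and let $W$ be as above. The vanishing of $H^{q-1}(k,Q(W)(q))$ describes the relations among the norms. Together with the vanishing in degree $q$, it gives an exact sequence
$$A_0(W\times W,K_q)\xrightarrow{\ p_{1*}-p_{2*}\ }A_0(W,K_q)\to K_q(k)\to0.$$

### 4.2. Proof of Theorem 3

Put $m=0$ in the surjective case and $m=1$ in the bijective case. Let $Q$ be the cone of $M^c(X)\to M^c(Y)$. This is the object of Definition 1 for the constant simplicial scheme $X$ over $Y$.

Let $y\in Y$ be a point of dimension $j$. Then $Q_y$ is the cone of $M(X_y)\to\mathbb Z$. For an extension $E/k(y)$, the groups $H^0(E,Q_y)$ and $H^{-1}(E,Q_y)$ are the cokernel and the kernel of $\deg\colon CH_0((X_y)_E)\to\mathbb Z$. By hypothesis, $\tau_{\ge-m}Q_y$ therefore satisfies condition (1) of Theorem 2.

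Since $\dim k(y)\le(q+j)+r$, Theorem 2 and (M1) give
$$H^i(k(y),Q_y(q+j))\simeq H^i\bigl(k(y),(\tau_{\le-m-1}Q_y)(q+j)\bigr)=0\qquad(i\ge q+j-m).$$
By Lemma 2 (2), $H^i(k,Q(q))=0$ for $i\ge q-m$. The theorem follows from the exact sequence
$$H^{q-1}(k,Q(q))\to A_0(X,K_q)\to A_0(Y,K_q)\to H^q(k,Q(q)).\qquad∎$$

**Example.** Let $A$ be a central simple $k$-algebra of any index and let $u\in k^*$. Let $X$ be a smooth projective compactification of the variety $V\colon\operatorname{Nrd}_A(x)=u$.

Over a field of dimension $\le2$, the variety $V$ has a rational point and all its rational points are $R$-equivalent. These are theorems of Merkurjev–Suslin, Yanchevskii and Voskresenskii; see [3]. As $CH_0(X)$ is generated by the closed points of $V$, the degree map is bijective over every such field. Theorem 3 gives
$$A_0(X,K_q)\simeq K_q(k)\qquad\text{if }\dim k\le q+2.$$
For an $n$-dimensional local field of characteristic zero this holds for all $q\ge n-1$.
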